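\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dimH}{\mathrm{dim}_\mathrm{H}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The optimal dimension bound for\\ dilated sequences with large discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(a_n)$ be a separated sequence of real numbers with $a_n = O(n^p)$, and let $0<q<1/2$. We prove that the set of $x \in \R^d$ for which the discrepancy of $(a_n x)_{n \leq N}$ exceeds $N^{-q}$ infinitely often has Hausdorff dimension at most $d - (1-2q)/p$, and that this bound is attained for all $d$, $p$ and $q$. We also find the exact dimension for the sequence of primes.
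\end{abstract}

\section{Introduction}

In \cite{ET}, Erd\H{o}s and Taylor estimated the size of the exceptional set in Weyl's metric theorem. They showed that if $(a_n)$ is an increasing sequence of integers with $a_n = O(n^p)$, then the set of $x$ for which $(a_n x)$ is not uniformly distributed modulo one has Hausdorff dimension at most $1 - 1/p$. Ruzsa \cite{ruzsa} showed that this cannot be improved.

Baker \cite{baker73, baker81} took up the quantitative form of the problem. For almost every $x$, the discrepancy of the first $N$ terms is $O(N^{-1/2+\varepsilon})$. Given $0<q<1/2$, how large can the set of $x$ be, for which the discrepancy exceeds $N^{-q}$ infinitely often? The best bound on its dimension that we know of goes back to \cite{baker81}, and is
\begin{equation} \label{eq:baker}
  1 - \frac{1-2q}{p+q}.
\end{equation}

We solve this problem. The optimal bound is
\[
  1 - \frac{1-2q}{p},
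\]
so \eqref{eq:baker} is never sharp. The answer is the same for integer sequences and for separated real sequences, and it extends to $x \in \R^d$. The setting is described in Section~\ref{sec:setting}, and the results are stated in Section~\ref{sec:results}.

Section~\ref{sec:applications} contains applications. For the sequence of primes, the exceptional set turns out to have dimension exactly $2q$. We also obtain the optimal form of two theorems of Baker, Chen and Shparlinski \cite{BCS} on large exponential sums, and a discrepancy bound for typical points of fractal measures. The proofs occupy the last three sections.

\section{Dilated sequences and their discrepancy} \label{sec:setting}

We write $e(y) = e^{2\pi i y}$. The notation $A \ll B$ means $A = O(B)$, and $A \asymp B$ means $A \ll B \ll A$. A family of real numbers is $\gamma$-separated if any two of its members are at distance at least $\gamma$.

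Let $p \geq 1$ and let $(a_n)_{n=1}^\infty$ be real numbers. We make two assumptions, namely
\begin{equation} \label{assumption:separation}
  (a_n)_{n=1}^\infty \text{ is $\sigma$-separated for some } \sigma > 0,
\end{equation}
and
\begin{equation} \label{assumption:growth}
  \frac{1}{N} \sum_{n=1}^N |a_n| \ll_\varepsilon N^{p+\varepsilon} \quad \text{for every } \varepsilon > 0.
\end{equation}
They hold for any sequence of distinct integers with $a_n = O(n^p)$, and they hold for the primes with $p=1$.

For $x = (x_1, \ldots, x_d) \in \R^d$, the discrepancy is
\[
  D_N (x) = \sup_B \Bigl| \frac{1}{N} \# \{\, n \leq N : a_n x \in B + \Z^d \,\} - \mathrm{vol} (B) \Bigr|,
\]
where $B$ runs over the boxes $\prod_i [\alpha_i, \beta_i) \subset [0,1)^d$. It is enough to use boxes with rational corners, so $D_N$ is a Borel function. We measure its decay by the exponent
\[
  \theta (x) = \liminf_{N \to \infty} \frac{- \log D_N (x)}{\log N},
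\]
and we study the Borel sets
\[
  E_q = \{\, x \in \R^d : \theta (x) \leq q \,\}, \qquad 0 \leq q < 1/2.
\]
The set of $x$ with $D_N(x) > N^{-q}$ for infinitely many $N$ is contained in $E_q$, and it contains $E_{q'}$ for every $q'<q$.

We also put $S_N (y) = \sum_{n=1}^N e (a_n y)$ and
\[
  F_q = \{\, y \in \R : |S_N (y)| \geq N^{1-q} \text{ for infinitely many } N \,\}.
\]
Two classical inequalities connect $S_N$ with $D_N$, see \cite{KN}. Koksma's inequality gives
\begin{equation} \label{eq:koksma}
  |S_N (x_1)| \ll N D_N (x).
\end{equation}
The Erd\H{o}s--Tur\'an--Koksma inequality says that for every $H_0 \in \N$,
\begin{equation} \label{eq:ETK}
  N D_N (x) \ll_d \frac{N}{H_0} + \sum_{\substack{\boldsymbol{h} \in \Z^d \\ 0 < \lVert \boldsymbol{h} \rVert_\infty \leq H_0}} \frac{|S_N (\boldsymbol{h} \cdot x)|}{r (\boldsymbol{h})},
  \qquad r (\boldsymbol{h}) = \prod_i \max \{1, |h_i|\}.
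\end{equation}

\section{The size of the exceptional sets} \label{sec:results}

Throughout the paper we let
\[
  s_d (q) = d - \frac{1-2q}{p}.
\]
Our first result is the upper bound.

\begin{theorem} \label{the:upper}
  If $(a_n)$ satisfies \eqref{assumption:separation} and \eqref{assumption:growth}, then $\dimH E_q \leq s_d (q)$ for all $d \geq 1$ and $0 \leq q < 1/2$.
\end{theorem}

With $q=0$ this contains the theorem of Erd\H{o}s and Taylor, as well as its extension to $\R^d$ by Baker, Coatney and Harman. See \cite[Section~3]{BCS} for the history of that case.

The denominator $p+q$ in \eqref{eq:baker} comes from \eqref{eq:ETK}. One needs frequencies $h$ as large as $N^q$, and then $S_N (hx)$ oscillates on the scale $N^{-p-q}$. We show that these finer oscillations cost nothing on average over $h$. Theorem~\ref{the:upper} is proved in Section~\ref{sec:upperproof}.

The lower bound is expressed by means of a class of sets with large intersection. By a dyadic cube we mean a half-open dyadic cube $Q \subset \R^d$ with side length $|Q| \leq 1$. For $0 < s \leq d$ let
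\[
  \mathcal{M}^s_\infty (A) = \inf \Bigl\{\, \sum_i |Q_i|^s : A \subset \bigcup_i Q_i, \ Q_i \text{ dyadic cubes} \,\Bigr\}.
\]
Comparing volumes, one finds that $\mathcal{M}^s_\infty (Q) = |Q|^s$. The $s$-dimensional Hausdorff measure is denoted by $\mathcal{H}^s$.

\begin{definition}
  An open set $U \subset \R^d$ is \emph{$s$-full} if $\mathcal{M}^s_\infty (U \cap Q) = |Q|^s$ for every dyadic cube $Q$. The class $\mathcal{G}^s (\R^d)$ consists of the sets which contain a countable intersection of $s$-full open sets.
\end{definition}

Classes of this kind are due to Falconer \cite{falconer}. Like F\"arm and Persson \cite{FP}, we impose the condition at the exponent $s$ itself, and not only at smaller exponents. This is needed in order to treat the level sets of $\theta$.

\begin{theorem} \label{the:sharp}
  For every $p \geq 1$ there is an increasing sequence of positive integers $a_n \asymp n^p$ such that the following holds for all $d \geq 1$ and $0<q<1/2$.
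  \begin{itemize}
    \item[i)] $E_q$ belongs to $\mathcal{G}^{s_d(q)} (\R^d)$.
    \item[ii)] Both $E_q$ and $\{\, x : \theta (x) = q \,\}$ have Hausdorff dimension $s_d (q)$, and they have infinite $\mathcal{H}^{s_d(q)}$-measure in every non-empty open set.
    \item[iii)] $\dimH F_q = s_1 (q)$.
  \end{itemize}
\end{theorem}

Thus a single sequence attains the bound of Theorem~\ref{the:upper} for all $d$ and $0<q<1/2$. It is constructed in Section~\ref{sec:sharpproof}.

\section{Applications} \label{sec:applications}

\subsection{Prime multiples}

The bound of Theorem~\ref{the:upper} is also attained by the primes.

\begin{theorem} \label{the:primes}
  Let $a_n$ be the $n$-th prime. Then i), ii) and iii) of Theorem~\ref{the:sharp} hold with $p=1$. In particular,
  \[
    \dimH \{\, x \in \R^d : \theta (x) = q \,\} = d - 1 + 2q, \qquad 0 < q < 1/2.
  \]
\end{theorem}

For $d=1$, the value $2q$ should be compared with the upper bound $3q/(1+q)$ from \eqref{eq:baker}. We prove Theorem~\ref{the:primes} in Section~\ref{sec:primeproof}.

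\subsection{Large exponential sums}

Baker, Chen and Shparlinski \cite[Section~3]{BCS} studied the sets $F_q$, with $\alpha = 1-q$ as parameter. For separated real sequences with $\frac1N \sum_{n \leq N} |a_n| \ll N^p$, they proved that $\dimH F_q$ is at most \eqref{eq:baker}. For increasing sequences of positive integers with $a_n = O(n^p)$ they obtained the bound $s_1(q)$, and showed that it is nearly sharp as $q \to 0$. The next corollary improves the first bound, and shows that the second is sharp for every $q$.

\begin{corollary}
  Let $0<q<1/2$. Under the assumptions \eqref{assumption:separation} and \eqref{assumption:growth} we have $\dimH F_q \leq 1 - (1-2q)/p$. Equality holds for some increasing sequence of integers $a_n \asymp n^p$.
\end{corollary}

\begin{proof}
  Take $d=1$. By \eqref{eq:koksma} we have $F_q \subset E_q$, so Theorem~\ref{the:upper} gives the inequality. Equality is part iii) of Theorem~\ref{the:sharp}.
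\end{proof}

\subsection{Typical points of fractal measures}

\begin{corollary}
  Assume \eqref{assumption:separation} and \eqref{assumption:growth}. Let $0 \leq t < 1/p$, and let $\mu$ be a Borel measure on $\R^d$ with $\mu (B(x,r)) \ll r^{d-t}$ for all balls. Then for $\mu$-almost every $x$ and every $\varepsilon > 0$,
  \[
    D_N (x) \ll_{x, \varepsilon} N^{-(1-pt)/2 + \varepsilon}.
  \]
\end{corollary}

\begin{proof}
  If $0 \leq q < (1-pt)/2$, then $\dimH E_q < d-t$ by Theorem~\ref{the:upper}, and hence $\mu (E_q) = 0$.
\end{proof}

For example, for almost every $x$ with respect to the natural measure on the middle third Cantor set, the prime multiples of $x$ satisfy $\theta (x) \geq \frac{\log 2}{2 \log 3}$.

\section{Proof of Theorem~\ref{the:upper}} \label{sec:upperproof}

In this section we fix a box $\Omega = \prod_{i=1}^d c_i [1,2)$ with all $c_i \ne 0$, a number $0 \leq t \leq 1$, and a Borel measure $\mu$ on $\Omega$ such that
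\begin{equation} \label{eq:frostman}
  \mu (B (x,r)) \leq r^{d-t} \quad \text{for all } x \in \R^d \text{ and } r > 0.
\end{equation}
Implied constants may depend on $d$, $\Omega$, $\varepsilon$ and the sequence $(a_n)$. We write $x = (x_1, x')$, where $x'$ is absent if $d=1$.

Let $L \in \N$ and $\Gamma > 0$. We call a continuous function $g \colon \R \to [0,\infty)$ \emph{$(L,\Gamma)$-bounded} if
\[
  \sum_k g (y_k)^2 \leq L \Gamma^2
\]
whenever the points $y_k$ are $L^{-1}$-separated and lie in an interval of length one. The theorem rests on the following estimate, whose right hand side does not depend on $H$.

\begin{proposition} \label{pro:average}
  Let $1 \leq H \leq L$ be integers and let $g$ be $(L,\Gamma)$-bounded. If $\boldsymbol{h}' \in \Z^{d-1}$ and $\lVert \boldsymbol{h}' \rVert_\infty \leq 2H$, then for every $\varepsilon > 0$,
  \[
    \frac{1}{H} \sum_{H \leq h < 2H} \int g (h x_1 + \boldsymbol{h}' \cdot x') \, \mathrm{d}\mu (x) \ll \Gamma L^{t/2 + \varepsilon}.
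  \]
\end{proposition}

It will be applied to the functions in the next lemma, which is a standard maximal form of the large sieve.

\begin{lemma} \label{lem:sieve}
  If $b_1, \ldots, b_M \in [-L, L]$ are $\sigma$-separated, then
  \[
    g (y) = \max_{M' \leq M} \Bigl| \sum_{n=1}^{M'} e (b_n y) \Bigr|
  \]
  is $(L, \Gamma)$-bounded with $\Gamma \ll_\sigma M^{1/2} \log (2M)$.
\end{lemma}

\begin{proof}
  On any interval of length $2$ we have $\int |\sum_n z_n e(b_n y)|^2 \, \mathrm{d}y \ll_\sigma \sum_n |z_n|^2$ for all complex $z_n$, see \cite{MV}. Let $P_J (y) = \sum_{n \in J} e (b_n y)$ for $J \subset \{1, \ldots, M\}$, and let $y_k$ be as in the definition. The intervals $I_k = [y_k, y_k + 1/L)$ are disjoint, and
  \[
    |P_J (y_k)|^2 \leq L \int_{I_k} |P_J|^2 + 2 \int_{I_k} |P_J P_J'|.
  \]
  We sum over $k$ and use the Cauchy--Schwarz inequality and $|b_n| \leq L$. This gives $\sum_k |P_J (y_k)|^2 \ll_\sigma L \, \# J$.

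  Every initial segment of $\{1, \ldots, M\}$ is a disjoint union of $O(\log (2M))$ blocks of the form $\Z \cap (l 2^i, (l+1) 2^i]$. Hence $g^2 \ll \log (2M) \sum_J |P_J|^2$, where $J$ runs over all such blocks in $\{1, \ldots, M\}$. Since $\sum_J \# J \ll M \log (2M)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:upper}]
  Suppose that $\dimH E_q > s_d (q)$, and choose $t$ with
  \[
    d - \dimH E_q < t < (1-2q)/p.
  \]
  Then $0<t<1$. The coordinate hyperplanes have dimension less than $d-t$, and their complement is a countable union of boxes $\Omega$ as above. So $\dimH (E_q \cap \Omega) > d-t$ for one of these boxes. By Frostman's lemma \cite[Theorem~8.8]{mattila}, the set $E_q \cap \Omega$ carries a non-zero measure $\mu$ which satisfies \eqref{eq:frostman}.

  Let $N \geq 2$ and $L_i = 2^i \lceil N^p \rceil$ for $i \geq 0$. We divide the indices $n \leq N$ into classes, according to the least $i$ for which $|a_n| \leq L_i$. By \eqref{assumption:growth}, the $i$-th class has $M_i \ll 2^{-i} N^{1+\varepsilon}$ elements. In particular $2^i \ll N^2$ if the class is non-empty, so there are $O(\log N)$ non-empty classes. Let $g_i$ be the function of Lemma~\ref{lem:sieve} formed with the numbers $a_n$ of the $i$-th class, taken in their original order. Then $|S_{N'}| \leq \sum_i g_i$ for all $N' \leq N$, and \eqref{eq:ETK} with $H_0 = N$ gives
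  \[
    \Delta_N (x) := \max_{N' \leq N} N' D_{N'} (x) \ll 1 + \sum_i \sum_{0 < \lVert \boldsymbol{h} \rVert_\infty \leq N} \frac{g_i (\boldsymbol{h} \cdot x)}{r (\boldsymbol{h})}.
  \]

  We sort the vectors $\boldsymbol{h}$ into $O(\log N)$ groups, according to the position, the sign and the dyadic size of a largest coordinate. The functions $g_i$ are even, and the coordinates may be permuted, so it is enough to consider the group where $\boldsymbol{h} = (h, \boldsymbol{h}')$, $H \leq h < 2H$ and $\lVert \boldsymbol{h}' \rVert_\infty \leq h$. Here $H \leq N \leq L_i$ and $r(\boldsymbol{h}) \geq H r (\boldsymbol{h}')$, and the sum of $1/r(\boldsymbol{h}')$ is $O((\log N)^{d-1})$. Proposition~\ref{pro:average} and Lemma~\ref{lem:sieve} therefore give
  \[
    \int \Delta_N \, \mathrm{d}\mu \ll 1 + (\log N)^{d+1} \sum_i M_i^{1/2} L_i^{t/2 + \varepsilon}.
  \]
  Since $t \leq 1$, we have $M_i L_i^t \ll N^{1 + pt + \varepsilon}$. Moreover $L_i \ll N^{p+2}$ for the non-empty classes. After renaming $\varepsilon$, we conclude that
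  \[
    \int \Delta_N \, \mathrm{d}\mu \ll N^{(1+pt)/2 + \varepsilon}.
  \]

  By Markov's inequality and the Borel--Cantelli lemma, $\mu$-almost every $x$ satisfies $\Delta_N (x) \leq N^{(1+pt)/2 + 2\varepsilon}$ whenever $N$ is a large power of two. As $\varepsilon$ is arbitrary, $\theta (x) \geq (1-pt)/2 > q$ for $\mu$-almost every $x$. This is impossible, since $\mu$ is carried by $E_q$.
\end{proof}

It remains to prove Proposition~\ref{pro:average}, which we reduce to a counting problem. Let $H$ and $T$ be positive integers and put $\mathcal{U} = \Z \cap [T, 2T)$. For $C \in \N$ we define a symmetric matrix, indexed by $\mathcal{U}$, by
\[
  A_C (u,u') = \# \{\, (h,h') \in \Z^2 \cap [H,4H]^2 : |hu - h'u'| \leq CH \,\}.
\]
We will bound a power of $A_1$ by a constant matrix plus a multiple of $A_C$. This yields an inequality with the same norm on both sides. The device of first lengthening such a count by taking products, and then shortening it again, is due to Heath-Brown \cite{HB79, HB18}. Kerr and Wang \cite{KW} applied it to the present counting problem, and the case $j=2$ of Lemma~\ref{lem:energy} below is essentially contained in their Theorem~4.1. That case covers $T \leq H^3$, whereas we must allow $H$ to be an arbitrarily small power of $T$.

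For $f \colon \mathcal{U} \to [0,\infty)$ and $k \in \Z$, let
\[
  \nu_f (k) = \sum_{H \leq h \leq 4H} \ \sum_{\substack{u \in \mathcal{U} \\ \lfloor hu/H \rfloor = k}} f (u).
\]

\begin{lemma} \label{lem:constant}
  For every $f \geq 0$ and $C \in \N$,
  \[
    \frac{1}{2C+1} \langle A_C f, f \rangle \leq \sum_k \nu_f (k)^2 \leq \langle A_1 f, f \rangle.
  \]
\end{lemma}

\begin{proof}
  If $|hu - h'u'| \leq CH$, then $\lfloor hu/H \rfloor$ and $\lfloor h'u'/H \rfloor$ differ by at most $C$. Hence
  \[
    \langle A_C f, f \rangle \leq \sum_{|k-k'| \leq C} \nu_f (k) \nu_f (k') \leq (2C+1) \sum_k \nu_f (k)^2.
  \]
  If the two integer parts are equal, then $|hu - h'u'| < H$. This gives the second inequality.
\end{proof}

\begin{lemma} \label{lem:lattice}
  Let $K \leq T$ be a positive integer, let $Y \geq 1$ and $u, u' \in \mathcal{U}$, and put
  \[
    \mathcal{N} = \{\, (n,n') \in \Z^2 \cap [Y, KY]^2 : |nu - n'u'| \leq KY \,\}.
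  \]
  Then
  \[
    \# \mathcal{N} \leq \frac{8 K^2 Y^2}{T} + \frac{KY}{H} \bigl( 1 + A_{4K} (u,u') \bigr).
  \]
\end{lemma}

\begin{proof}
  We may assume that $\mathcal{N}$ is non-empty. Suppose first that $\mathcal{N} \cup \{0\}$ is not contained in a line. Its convex hull is then a lattice polygon, of area $\alpha \geq 1/2$, say. Pick's theorem gives $\# \mathcal{N} \leq 2 \alpha + 1 \leq 4 \alpha$. The polygon lies in the parallelogram given by $0 \leq n \leq KY$ and $|nu - n'u'| \leq KY$, whose area is $2K^2Y^2/u'$. Hence $\# \mathcal{N} \leq 8K^2Y^2/T$.

  Otherwise, all elements of $\mathcal{N}$ are integer multiples of one primitive vector $(a,b) \in \N^2$. With $c = \max \{a,b\}$ we have $\# \mathcal{N} \leq KY/c$. If $l (a,b) \in \mathcal{N}$, then $l \min \{a,b\} \geq Y$, and so
  \[
    |au - bu'| \leq KY/l \leq K \min \{a,b\}.
  \]
  It follows that $aT \leq au \leq bu' + Kb \leq 3bT$. Thus $a \leq 3b$, and in the same way $b \leq 3a$. For every integer $k$ with $3H/c \leq k \leq 4H/c$, the point $(ka,kb)$ therefore lies in $[H,4H]^2$, and $|kau - kbu'| \leq 4KH$. Hence $A_{4K} (u,u') \geq H/c - 1$, which gives $KY/c \leq (KY/H) (1 + A_{4K} (u,u'))$.
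\end{proof}

\begin{lemma} \label{lem:energy}
  Let $j \geq 2$ be an integer and assume that $H \leq T \leq H^{j+1}$. Let $m>0$, let $w \colon \mathcal{U} \to [0,m]$ and put $W = \sum_u w(u)$. Then
  \[
    \langle A_1 w, w \rangle \ll_{j,\varepsilon} H^{1+\varepsilon} m W \Bigl( 1 + H \Bigl( \frac{W}{mT} \Bigr)^{1/j} \Bigr).
  \]
\end{lemma}

\begin{proof}
  In this proof, the implied constants depend on $j$ and $\varepsilon$. Let $K = j 4^j$. If $T < K$, then $H$ and $T$ are bounded and $\langle A_1 w, w \rangle \ll W^2 \ll mW$. So we assume that $T \geq K$.

  The entry $A_1^j (u,u')$ of the $j$-th power of $A_1$ counts the choices of $u_0, \ldots, u_j \in \mathcal{U}$, with $u_0 = u$ and $u_j = u'$, and of integers $h_i, h_i' \in [H,4H]$, such that
  \[
    |h_i u_{i-1} - h_i' u_i| \leq H, \qquad i = 1, \ldots, j.
  \]
  Given such a choice, put $n = h_1 \cdots h_j$ and $n' = h_1' \cdots h_j'$. Then
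  \[
    nu - n'u' = \sum_{i=1}^j h_1' \cdots h_{i-1}' \, (h_i u_{i-1} - h_i' u_i) \, h_{i+1} \cdots h_j.
  \]
  Hence $(n,n')$ belongs to the set $\mathcal{N}$ of Lemma~\ref{lem:lattice}, with $Y = H^j$. By the divisor bound, each $(n,n')$ arises from $O(H^\varepsilon)$ choices of the $h_i$ and $h_i'$. Once these and $u_{i-1}$ are known, there are at most three possible values of $u_i$. Since $T \leq H^{j+1}$, we have $H^{j-1} \leq H^{2j}/T$, so Lemma~\ref{lem:lattice} yields
  \begin{equation} \label{eq:power}
    A_1^j (u,u') \ll H^\varepsilon \Bigl( \frac{H^{2j}}{T} + H^{j-1} A_{4K} (u,u') \Bigr).
  \end{equation}

  Let $B_C (u,u') = \sqrt{w(u) w(u')} \, A_C (u,u')$, and let $\beta = \lVert B_1 \rVert$ be the operator norm on $\ell^2 (\mathcal{U})$. The norm of a symmetric matrix with non-negative entries is the maximum of its quadratic form over non-negative unit vectors. In particular it is monotone in the entries, and Lemma~\ref{lem:constant} shows that $\lVert B_{4K} \rVert \leq (8K+1) \beta$.

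  Since $w \leq m$, we have
  \[
    B_1^j (u,u') \leq m^{j-1} \sqrt{w(u) w(u')} \, A_1^j (u,u').
  \]
  The matrix $B_1^j$ has norm $\beta^j$, and the matrix with entries $\sqrt{w(u) w(u')}$ has norm $W$. So \eqref{eq:power} implies that
  \[
    \beta^j \ll H^\varepsilon m^{j-1} \Bigl( \frac{H^{2j} W}{T} + H^{j-1} \beta \Bigr).
  \]
  According to which term on the right is the larger, we get either $\beta \ll H^{2+\varepsilon} m (W/(mT))^{1/j}$ or, since $j \geq 2$, that $\beta \ll H^{1+\varepsilon} m$. Finally, $\langle A_1 w, w \rangle = \langle B_1 \sqrt{w}, \sqrt{w} \rangle \leq \beta W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:average}]
  Put $T = HL$, and let $\mathcal{I}$ be the quantity to be estimated. We cut $\Omega$ into the cells $\prod_i c_i [u_i/T, (u_i+1)/T)$, where $u_i \in \mathcal{U}$. We index them by $u = u_1$ and $z = (u_2, \ldots, u_d)$. Let $w_z (u)$ be the $\mu$-measure of the cell $(u,z)$, and let $W_z = \sum_u w_z (u)$. By \eqref{eq:frostman}, we have $w_z \leq m$ for some $m \asymp T^{t-d}$, and $\sum_z W_z \ll 1$. There are $T^{d-1}$ values of $z$, so H\"older's inequality gives
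  \begin{equation} \label{eq:holder}
    \sum_z W_z^\kappa \ll T^{(d-1)(1-\kappa)}, \qquad 0 < \kappa \leq 1.
  \end{equation}

  Suppose that $x$ is in the cell $(u,z)$, that $H \leq h < 2H$, and that $k = \lfloor hu/H \rfloor$. Then $T \leq k < 4T$, and since $H/T = 1/L$,
  \[
    | h x_1 + \boldsymbol{h}' \cdot x' - c_1 k/L - b_z | \leq C_0/L.
  \]
  Here $b_z$ depends on $z$ and $\boldsymbol{h}'$ but not on $h$ or $u$, and $C_0$ depends only on $\Omega$. Let $y_{z,k}$ be a point where $g$ is maximal in the closed interval with centre $c_1 k/L + b_z$ and radius $C_0/L$. For fixed $z$, the points $y_{z,k}$ with $T \leq k < 4T$ lie in an interval of length $O(H)$, and any interval of length $1/L$ contains $O(1)$ of them. They can thus be divided into $O(H)$ families, each $L^{-1}$-separated and contained in an interval of length one. Hence $\sum_k g (y_{z,k})^2 \ll T \Gamma^2$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:constant} now give
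  \begin{equation} \label{eq:CS}
    \mathcal{I} \leq \frac{1}{H} \sum_z \sum_{T \leq k < 4T} \nu_{w_z} (k) g (y_{z,k}) \ll \frac{\Gamma T^{1/2}}{H} \sum_z \langle A_1 w_z, w_z \rangle^{1/2}.
  \end{equation}

  Assume first that $H \leq L^\varepsilon$. Each row of $A_1$ has sum $O(H^2)$, so $\langle A_1 w_z, w_z \rangle \ll H^2 m W_z$. Then \eqref{eq:holder} and \eqref{eq:CS} give $\mathcal{I} \ll \Gamma T^{t/2} \leq \Gamma L^{t/2 + \varepsilon}$.

  Assume next that $L^\varepsilon < H \leq L$, and define $j$ by $H^j \leq T < H^{j+1}$. Then $2 \leq j \leq 1 + 1/\varepsilon$. By \eqref{eq:CS}, Lemma~\ref{lem:energy} and \eqref{eq:holder},
  \begin{align*}
    \mathcal{I} & \ll \Gamma H^{\varepsilon} (mT)^{1/2} \sum_z \Bigl( H^{-1/2} W_z^{1/2} + (mT)^{-\frac{1}{2j}} W_z^{\frac12 + \frac{1}{2j}} \Bigr) \\
    & \ll \Gamma H^\varepsilon T^{t/2} \bigl( H^{-1/2} + T^{-\frac{t}{2j}} \bigr).
  \end{align*}
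  Since $t \leq 1$ and $T^{1/j} \geq H$, both terms in the last bracket are at most $H^{-t/2}$. Hence $\mathcal{I} \ll \Gamma H^\varepsilon (T/H)^{t/2} \leq \Gamma L^{t/2+\varepsilon}$.
\end{proof}

\section{Proof of Theorem~\ref{the:sharp}} \label{sec:sharpproof}

We begin with two facts about $s$-full sets. They are versions of results of Falconer \cite{falconer} and of F\"arm and Persson \cite{FP}, and the proof of the first one is taken from \cite{FP}. We include the proofs, since our setting differs slightly from theirs.

\begin{lemma} \label{lem:full}
  Let $U \subset \R^d$ be open and $c>0$. If $\mathcal{M}^s_\infty (U \cap Q) \geq c |Q|^s$ for every dyadic cube $Q$, then $U$ is $s$-full.
\end{lemma}

\begin{proof}
  It is enough to consider a cover of $U \cap Q$ by disjoint dyadic cubes $Q_i \subset Q$ with $\sum_i |Q_i|^s < \infty$. Let $r \leq |Q|$ be a power of two. The cube $Q$ is covered by those $Q_i$ for which $|Q_i| > r$, together with the remaining dyadic cubes $P \subset Q$ of side $r$. For each such $P$, the cubes $Q_i \subset P$ cover $U \cap P$. Hence
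  \[
    |Q|^s \leq \sum_{|Q_i| > r} |Q_i|^s + \frac{1}{c} \sum_{|Q_i| \leq r} |Q_i|^s.
  \]
  The last sum tends to zero with $r$.
\end{proof}

\begin{lemma} \label{lem:measure}
  If $0<s<d$ and $F \in \mathcal{G}^s (\R^d)$, then $F$ has infinite $\mathcal{H}^s$-measure in every non-empty open set.
\end{lemma}

\begin{proof}
  It suffices to prove that $\mathcal{H}^s (F \cap Q) \geq c_d |Q|^s$ for all dyadic cubes $Q$ and some $c_d>0$. Indeed, summing this over the subcubes of side $2^{-k} |Q|$ improves the bound by the factor $2^{k(d-s)}$.

  Let $F \supset \bigcap_{n \geq 1} U_n$, where each $U_n$ is $s$-full. Let $P_0$ be a dyadic cube of side $|Q|/4$ whose closure lies in $Q$. Suppose that the inequality fails for $Q$, with $c_d$ small enough. A set of small positive diameter lies in the interior of a union of $3^d$ dyadic cubes of comparable size. So there is a family $\mathcal{C}$ of dyadic cubes with $\sum_{C \in \mathcal{C}} |C|^s < |P_0|^s$, such that every point of $F \cap Q$ has a neighbourhood which is covered by finitely many cubes from $\mathcal{C}$.

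  Call a dyadic cube $P$ \emph{light} if it is contained in no cube from $\mathcal{C}$ and
  \[
    \sum_{C \in \mathcal{C},\ C \subset P} |C|^s < |P|^s.
  \]
  Then $P_0$ is light. Let $P$ be light, and write $U_n \cap P$ as a disjoint union of dyadic cubes $P'$, with $|P'| \leq |P|/2$ and with closures in $U_n$. We claim that some $P'$ is light. If not, we cover $U_n \cap P$ by the cubes from $\mathcal{C}$ that contain some $P'$, and by the remaining cubes $P'$. The former are subcubes of $P$, and none of them is contained in one of the latter. Each of the latter satisfies $|P'|^s \leq \sum_{C \subset P'} |C|^s$. Hence $\mathcal{M}^s_\infty (U_n \cap P) \leq \sum_{C \subset P} |C|^s < |P|^s$, although $U_n$ is $s$-full. This proves the claim.

  We obtain light cubes $P_0 \supset P_1 \supset \cdots$ with $\overline{P_n} \subset U_n$ for $n \geq 1$ and $|P_n| \to 0$. Their closures meet in a point of $F \cap Q$. For large $n$, the cube $P_n$ is then covered by a fixed finite subfamily of $\mathcal{C}$, and is smaller than all its members. So $P_n$ is contained in one of them, which is a contradiction.
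\end{proof}

For $0<q<1/2$ and $M \in \N$, consider the open sets
\[
  U (q,M) = \{\, y \in \R : |S_N (y)| > N^{1-q} \text{ for some } N \geq M \,\}.
\]
Theorems~\ref{the:sharp} and \ref{the:primes} will both be deduced from the next proposition.

\begin{proposition} \label{pro:reduction}
  Assume \eqref{assumption:separation} and \eqref{assumption:growth}, and assume that $U(q,M)$ is $s$-full whenever $0<q<1/2$, $M \in \N$ and $0 < s < s_1 (q)$. Then i), ii) and iii) of Theorem~\ref{the:sharp} hold.
\end{proposition}

\begin{proof}
  If $U \subset \R$ is $s$-full, then $U \times \R^{d-1}$ is $(s+d-1)$-full. To see this, let $I \times P$ be a dyadic cube, and let the dyadic cubes $I_i \times P_i$ cover $(U \cap I) \times P$. For each $z \in P$ we have $\sum_{i : z \in P_i} |I_i|^s \geq |I|^s$, and we integrate this over $z$.

  Since $s_1$ is strictly increasing, it follows that the set
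  \[
    \bigcap_{q' \in \mathbb{Q} \cap (q, 1/2)} \ \bigcap_{M=1}^\infty \bigl( U (q', M) \times \R^{d-1} \bigr)
  \]
  belongs to $\mathcal{G}^{s_d(q)} (\R^d)$. By \eqref{eq:koksma} it is contained in $E_q$, which proves i).

  By Lemma~\ref{lem:measure}, $E_q$ has infinite $\mathcal{H}^{s_d(q)}$-measure in every non-empty open set. The set $\{\, x : \theta (x) < q \,\}$ is a countable union of sets $E_{q'}$ with $q'<q$, so its $\mathcal{H}^{s_d(q)}$-measure is zero by Theorem~\ref{the:upper}. The same theorem gives $\dimH E_q \leq s_d(q)$, and ii) follows.

  Finally, $F_q$ contains $\bigcap_M U(q,M)$, so $\dimH F_q \geq s_1(q)$ by Lemma~\ref{lem:measure}. The opposite inequality follows from \eqref{eq:koksma} and Theorem~\ref{the:upper}.
\end{proof}

To check the hypothesis of Proposition~\ref{pro:reduction}, we will find many points at which some $S_N$ is large. The next two lemmata turn such points into full open sets.

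\begin{lemma} \label{lem:stable}
  If $0 < a_1 < \cdots < a_N$ and $|x-y| \leq 1/a_N$, then
  \[
    |S_N (y)| \leq (1 + 2\pi) \max_{N' \leq N} |S_{N'} (x)|.
  \]
\end{lemma}

\begin{proof}
  Write $e (a_n y) = e(a_n x) e (a_n (y-x))$ and sum by parts. The second factor has total variation at most $2 \pi a_N |y-x| \leq 2 \pi$.
\end{proof}

\begin{lemma} \label{lem:criterion}
  Let $0<s<1$ and let $U \subset \R$ be open. Suppose that for every dyadic interval $I$ there are numbers $0 < 2\rho \leq \gamma$, a power of two $\eta$ with $\rho \leq \eta \leq |I|$, and a $\gamma$-separated set $Y$ with $Y + (-\rho,\rho) \subset U$, such that
  \begin{equation} \label{eq:criterion}
    \# (Y \cap V) > \eta^{1-s} \gamma^{-1} + 2 \rho^{-s}
  \end{equation}
  whenever $V \subset I$ is a union of dyadic intervals of length $\eta$, with total length at least $|I|/2$. Then $U$ is $s$-full.
\end{lemma}

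\begin{proof}
  By Lemma~\ref{lem:full}, it is enough to rule out a cover of $U \cap I$ by dyadic intervals $I_i \subset I$ with $\sum_i |I_i|^s < |I|^s/2$. Such a cover has $\sum_i |I_i| < |I|/2$, so \eqref{eq:criterion} applies to
  \[
    V = I \setminus \bigcup_{|I_i| \geq \eta} I_i.
  \]
  Let $Z = Y + (-\rho,\rho)$, and let $\lambda$ be Lebesgue measure. Then $\lambda (Z \cap V) \geq \rho \, \# (Y \cap V)$. An interval $J$ meets at most $|J|/\gamma + 2$ components of $Z$. If $|J| < \eta$, we therefore have
  \[
    \lambda (Z \cap J) \leq 2 \rho \Bigl( \frac{|J|}{\gamma} + 2 \Bigr) \min \Bigl\{ 1, \frac{|J|}{\rho} \Bigr\} \leq 2 \rho \bigl( \eta^{1-s} \gamma^{-1} + 2 \rho^{-s} \bigr) |J|^s.
  \]
  The intervals $I_i$ with $|I_i| < \eta$ cover $Z \cap V$, and $\sum_i |I_i|^s < 1/2$. Summing over these intervals contradicts \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:sharp}]
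  Let $(q_i)_{i=2}^\infty$ be a sequence in $(0,1/2)$, in which every rational number of this interval occurs infinitely often. Let $\ell_i$ be the largest prime not exceeding $\max \{3, 2^{2 q_i i}\}$. Then $3 \leq \ell_i \leq 2^i$ and $\ell_i \asymp 2^{2 q_i i}$. Put $K_i = \lfloor 2^i / \ell_i \rfloor$, $k_i = \lceil 2^{(p-1)i} \rceil$ and
  \[
    \mathcal{B}_i = \{\, b \in \Z : 2^i < b \leq 2^i + K_i \ell_i,\ b \text{ is a non-zero square modulo } \ell_i \,\}.
  \]
  We let $(a_n)$ be the increasing enumeration of $\bigcup_i k_i \mathcal{B}_i$. The set $k_i \mathcal{B}_i$ lies in $(k_i 2^i, k_i 2^{i+1}]$, and these intervals are disjoint. Since $\# \mathcal{B}_i = K_i (\ell_i - 1)/2 \asymp 2^i$, we have $a_n \asymp n^p$.

  Let $q$, $M$ and $0 < s < s_1 (q)$ be given, and choose a rational $q' \in (0,q)$ with $s < s_1 (q')$. We consider large $i$ with $q_i = q'$, and put
  \[
    \gamma = \frac{1}{k_i \ell_i}, \qquad \rho = \frac{1}{k_i 2^{i+1}}, \qquad Y = \gamma \Z.
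  \]
  Note that $2 \rho \leq \gamma$. For every $r \in \Z$, the Gauss sum $G = \sum_{c=1}^{\ell_i} e (r c^2 / \ell_i)$ has modulus at least $\sqrt{\ell_i}$. So for $y = r \gamma$,
  \[
    \Bigl| \sum_{b \in \mathcal{B}_i} e (k_i b y) \Bigr| = K_i \frac{|G-1|}{2} \geq K_i \frac{\sqrt{\ell_i} - 1}{2} \gg 2^{(1-q')i}.
  \]
  The sum on the left is a difference of two sums $S_N (y)$ with $a_N \leq 1/\rho$. By Lemma~\ref{lem:stable}, for every $x \in Y + (-\rho,\rho)$ there is an $N \leq 2^{i+1}$ with $|S_N (x)| \gg 2^{(1-q')i}$. If $i$ is large, this implies that $|S_N (x)| > N^{1-q}$ and $N \geq |S_N (x)| \geq M$. Hence $Y + (-\rho, \rho) \subset U (q,M)$.

  Let $I$ be a dyadic interval, and fix a power of two $\eta$ with $\eta^{1-s} \leq |I|/8$. For large $i$ we have $\gamma \leq \eta/2$, and then every $V$ as in Lemma~\ref{lem:criterion} contains at least $|I|/(4\gamma)$ points of $Y$. Moreover $\gamma^{-1} \asymp 2^{p s_1 (q') i}$ and $\rho^{-s} \asymp 2^{p s i}$, so $\rho^{-s} = o (\gamma^{-1})$. Thus \eqref{eq:criterion} holds for large $i$, and $U (q,M)$ is $s$-full. The theorem follows from Proposition~\ref{pro:reduction}.
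\end{proof}

\section{Proof of Theorem~\ref{the:primes}} \label{sec:primeproof}

Now $a_n$ is the $n$-th prime, $p=1$ and $s_1(q) = 2q$. Let $0 < q < 1/2$, $M \in \N$ and $0 < s < 2q$. By Proposition~\ref{pro:reduction}, we only have to show that $U(q,M)$ is $s$-full, and for this we use Lemma~\ref{lem:criterion}. Fix $q'$ with $s/2 < q' < q$, and a dyadic interval $I$. Implied constants may depend on $s$, $q'$ and $I$.

Let $X$ be a large integer and $R = X^{q'}$. Below, $\ell$ runs over the primes in $(X, 2X]$ and $r$ over the primes in $(R, 2R]$. Let $\Pi \asymp X/\log X$ be the number of primes $\ell$, let $\Pi (r,c)$ be the number of those with $\ell \equiv c \pmod r$, and put
\[
  S (y) = \sum_\ell e (\ell y), \qquad \delta (r) = \max_{1 \leq c < r} \Bigl| \Pi (r,c) - \frac{\Pi}{r-1} \Bigr|.
\]
We need two classical estimates, see \cite[Chapters~7 and 17]{IK}. Since $q' < 1/2$, the Bombieri--Vinogradov theorem gives
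\begin{equation} \label{eq:BV}
  \sum_r \delta (r) \ll_A X (\log X)^{-A} \quad \text{for every } A > 0,
\end{equation}
and the large sieve inequality gives
\begin{equation} \label{eq:LS}
  \sum_r \sum_{b=1}^{r-1} |S (b/r)|^2 \leq (X + 4R^2) \Pi \ll X^2.
\end{equation}

Put $\gamma = 1/(4R^2)$, $\rho = 1/(2X)$ and
\[
  Y = \Bigl\{\, \frac{b}{r} : b \in \Z,\ r \nmid b,\ |S (b/r)| \geq \frac{X}{R (\log X)^3} \,\Bigr\},
\]
and let $\eta$ be a power of two with $\eta^{1-s} \asymp (\log X)^{-5}$. The set $Y$ is $\gamma$-separated, and for large $X$ we have $2 \rho \leq \gamma$ and $\rho \leq \eta \leq |I|$. The sum $S$ is a difference of two sums $S_N$ with $a_N \leq 2X$. By Lemma~\ref{lem:stable}, for every $x \in Y + (-\rho, \rho)$ there is an $N \leq 2X$ with $|S_N (x)| \gg X^{1-q'} (\log X)^{-3}$. Hence $Y + (-\rho,\rho) \subset U (q,M)$ for large $X$.

It remains to prove \eqref{eq:criterion}. Let $V$ be as in Lemma~\ref{lem:criterion}; the estimates that follow are uniform in $V$. Put
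\[
  \mathcal{V}_r = \{\, b \in \Z : b/r \in V,\ r \nmid b \,\}, \qquad \phi_r (c) = \sum_{b \in \mathcal{V}_r} e (bc/r).
\]
Since $I \subset [k,k+1)$ for some integer $k$, the elements of $\mathcal{V}_r$ are distinct modulo $r$, and they form at most $1/\eta$ blocks of consecutive integers. As $1/\eta$ is bounded by a power of $\log X$, we have $\# \mathcal{V}_r \geq r |I|/3$ for large $X$. By orthogonality, and by summing geometric series,
\[
  \sum_{c=1}^{r-1} \phi_r (c) = - \# \mathcal{V}_r, \qquad \sum_{c=1}^{r-1} |\phi_r (c)| \ll \eta^{-1} r \log r.
\]
No $\ell$ is divisible by $r$, so
\[
  \sum_{b \in \mathcal{V}_r} S (b/r) = \sum_{c=1}^{r-1} \Pi (r,c) \phi_r (c) = - \Pi \, \frac{\# \mathcal{V}_r}{r-1} + O \bigl( \delta (r) \eta^{-1} R \log X \bigr).
\]
There are $\gg R/\log X$ primes $r$. Summing over them, and using \eqref{eq:BV} with $A$ large, we obtain
\[
  \sum_r \sum_{b \in \mathcal{V}_r} |S (b/r)| \gg \frac{RX}{(\log X)^2}.
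\]
This sum has at most $4R^2$ terms, so the fractions outside $Y$ contribute at most $4RX (\log X)^{-3}$. The same lower bound therefore holds for the sum over $Y \cap V$. By the Cauchy--Schwarz inequality and \eqref{eq:LS},
\[
  \# (Y \cap V) \gg \frac{R^2}{(\log X)^4}.
\]
On the other hand, since $s < 2q'$,
\[
  \eta^{1-s} \gamma^{-1} + 2 \rho^{-s} \ll \frac{R^2}{(\log X)^5} + X^s \ll \frac{R^2}{(\log X)^5}.
\]
So \eqref{eq:criterion} holds for large $X$. Thus $U(q,M)$ is $s$-full, and Theorem~\ref{the:primes} follows.

\begin{thebibliography}{99}

\bibitem{baker73} R. C. Baker, \emph{Slowly growing sequences and discrepancy modulo one}, Acta Arith. 23 (1973), 279--293.

\bibitem{baker81} R. C. Baker, \emph{Metric number theory and the large sieve}, J. London Math. Soc. (2) 24 (1981), 34--40.

\bibitem{BCS} R. C. Baker, C. Chen and I. E. Shparlinski, \emph{Large Weyl sums and Hausdorff dimension}, J. Math. Anal. Appl. 510 (2022); arXiv:2108.10439.

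\bibitem{ET} P. Erd\H{o}s and S. J. Taylor, \emph{On the set of points of convergence of a lacunary trigonometric series and the equidistribution properties of related sequences}, Proc. London Math. Soc. (3) 7 (1957), 598--615.

\bibitem{falconer} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. (2) 49 (1994), 267--280.

\bibitem{FP} D. F\"arm and T. Persson, \emph{Large intersection classes on fractals}, Nonlinearity 24 (2011), 1291--1309.

\bibitem{HB79} D. R. Heath-Brown, \emph{A large values estimate for Dirichlet polynomials}, J. London Math. Soc. (2) 20 (1979), 8--18.

\bibitem{HB18} D. R. Heath-Brown, \emph{The differences between consecutive smooth numbers}, Acta Arith. 184 (2018), 267--285.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{KW} B. Kerr and H. Wang, \emph{Metric Poissonian pair correlation for real sequences and energy estimates}, arXiv:2506.17031.

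\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.

\bibitem{ruzsa} I. Z. Ruzsa, \emph{On the uniform and almost uniform distribution of $(a_n x)$ mod $1$}, S\'eminaire de Th\'eorie des Nombres de Bordeaux, 1982--1983.

\end{thebibliography}

\end{document}
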